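\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{nthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The set of roots of Steiner and Weyl polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the root location problem for the Steiner polynomials
\(\Vol_n(V+tE)\) of pairs of compact convex sets in \(\R^n\). In every
dimension the nonzero roots fill exactly the sector
\(|\arg t|\ge\theta_n\), where \(\theta_n\) is the least positive argument
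of a root of a block of consecutive terms of \((1+t)^n\). This confirms a
prediction of Henk, Hern\'andez Cifre and Saor\'{\i}n. We prove that
\(\theta_n\sim 2c/\sqrt n\) with an explicit constant \(c\approx2.577\), and
that this angle remains asymptotically exact when \(E\) is the Euclidean
ball. The asymptotically exact angle is also found for the Weyl polynomials
of convex surfaces. We then describe all limiting distributions of the roots
of \(\Vol_n(V+tE)\) as \(n\to\infty\); in particular, almost all roots can
lie in the right half plane. Finally, we show that isotropic convex sets
have no common root-free sector about the positive axis, and we prove two
conjectures of Katsnelson.
\end{abstract}
\maketitle

\centerline{\textbf{Table of contents.}}
\begin{enumerate}
\item Steiner and Weyl polynomials and their roots.
\item Formulation of main results.
\item Log-concave multipliers: proof of Theorem \ref{A}.
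\item A sector free of roots.
\item Long truncated cones: proof of Theorem \ref{B}.
\item Limiting distributions of roots: proof of Theorem \ref{D}.
\item Isotropic convex sets: proof of Theorem \ref{I}.
\item Squeezed balls: proof of Theorem \ref{K}.
\item Concluding remarks.
\end{enumerate}

\section{Steiner and Weyl polynomials and their roots.}

Convex sets are nonempty and compact throughout. A convex set is
\textsf{solid} if it has interior points. The Euclidean unit ball of
\(\R^k\) is \(B^k\), and \(\omega_k=\pi^{k/2}/\Gamma(\frac k2+1)\) is its
volume.

\begin{defn}
The \textsf{Steiner polynomial of the pair} of convex sets
\(V,E\subset\R^n\) is the polynomial \(S_{V,E}\) for which
\begin{equation}\label{St}
S_{V,E}(t)=\Vol_n(V+tE)=\sum_{j=0}^n\binom nj w_jt^j,\qquad t\ge0 .
\end{equation}
The \textsf{Euclidean Steiner polynomial} of \(V\) is \(S_V=S_{V,B^n}\).
\end{defn}

\begin{defn}
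Let \(V\subset\R^n\) be solid and \(S_V(t)=\sum s_jt^j\). Following
\cite{Ka}, the \textsf{Weyl polynomials} of the surface \(\partial V\) with
index \(p=1,2,\dots\) and with infinite index are
\begin{equation}\label{We}
W^p_{\partial V}(t)=\frac2{\omega_p}\sum_{l\ge0}
\frac{\omega_{2l+p}}{\omega_{2l+1}}\,s_{2l+1}t^{2l},\qquad
W^\infty_{\partial V}(t)=2\sum_{l\ge0}
\frac{(2\pi)^l}{\omega_{2l+1}}\,s_{2l+1}t^{2l}.
\end{equation}
\end{defn}

If \(\partial V\) is smooth and \(t>0\) is small, then
\(\omega_pt^pW^p_{\partial V}(t)\) is the volume of the tube of radius \(t\)
around \(\partial V\) in \(\R^{n-1+p}\).

\begin{defn}
The \textsf{angle} \(\theta(f)\) of a polynomial \(f\not\equiv0\) is the
least value of \(|\arg t|\in[0,\pi]\) over its nonzero roots. For a monomial
we put \(\theta(f)=\pi\). The polynomial is \textsf{dissipative} if all its
roots have negative real part.
\end{defn}

A finite sequence \(w_j\ge0\) is called \textsf{log-concave} if its support
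is a nonempty interval of integers and \(w_j^2\ge w_{j-1}w_{j+1}\) for all
\(j\).

\begin{nthm}[Alexandrov--Fenchel, Shephard]
A nonzero polynomial \(\sum\binom njw_jt^j\) is the Steiner polynomial of a
pair of convex sets in \(\R^n\) if and only if the sequence \((w_j)\) is
log-concave.
\end{nthm}

For the necessity see \cite[Section 7.3]{Sch}. The sufficiency is proved in
\cite{She} for positive sequences; the version that allows zeros is in
\cite{HHS}.

The study of the roots goes back to Teissier \cite{Te} and Sangwine-Yager
\cite{SY}, and to the question whether Steiner polynomials of solid sets are
dissipative. Katsnelson \cite{Ka} posed the general problem of locating the
roots of \(S_V\) and \(W^p_{\partial V}\). He proved that \(S_V\) is
dissipative for solid \(V\) and \(n\le5\), and that this fails for flat
ellipsoids of high dimension. Counterexamples for pairs were found by Henk
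and Hern\'andez Cifre \cite{HH1}, who also showed that, in a fixed
dimension, the roots in the upper half plane form a convex cone \cite{HH2}.

The closest work to ours is that of Henk, Hern\'andez Cifre and Saor\'{\i}n
\cite{HHS}. They proved that this cone is closed, that its boundary ray
approaches the positive axis as \(n\to\infty\), and that all Steiner
polynomials of solid pairs are dissipative exactly when \(n\le9\). They also
showed that a root on the boundary ray forces equality in at least one
Alexandrov--Fenchel inequality. The cone itself was determined in
\cite{HH2,HHS} for \(n\le4\). For larger \(n\), the numerical computations
in \cite{HHS} suggested that its boundary ray passes through a root of a
truncated binomial polynomial.

\section{Formulation of main results.}

\subsection*{The set of roots in a given dimension}
Put
\begin{equation}\label{theta}
P^n_{l,k}(t)=\sum_{j=l}^k\binom njt^j,\qquad
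\theta_n=\min_{0\le l<k\le n}\theta(P^n_{l,k}).
\end{equation}

\begin{thm}\label{A}
Let \(n\ge1\). A number \(t\ne0\) is a root of a nonzero Steiner polynomial
of a pair of convex sets in \(\R^n\) if and only if
\(|\arg t|\ge\theta_n\). If \(|\arg t|>\theta_n\), then both sets can be
chosen solid.
\end{thm}

Thus the known values \(\theta_3=5\pi/6\) and \(\theta_4=3\pi/4\) are
followed by \(\theta_5=2\pi/3\), and every further value is obtained from
finitely many explicit polynomials.

\subsection*{High dimension, the Euclidean ball, and Weyl polynomials}
Let \(c\) be the positive solution of the equation
\begin{equation}\label{c}
\int_0^{3\pi/2}e^{-x^2/(2c^2)}\cos x\,dx=0 .
\end{equation}
It is unique by Lemma \ref{gauss}, and \(c\approx2.577\). Let
\[
\theta_n^{\,\mathrm{Euc}}=\inf_V\theta(S_V),\qquad
\theta_n^{\,(p)}=\inf_V\theta(W^p_{\partial V}),
\]
where \(V\) runs over the solid convex sets in \(\R^n\). Weyl polynomials
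are even, so \(\theta_n^{\,(p)}\) measures the angular distance of their
roots from the whole real axis.

\begin{thm}\label{B}
As \(n\to\infty\),
\[
\sqrt n\,\theta_n\to2c,\qquad \sqrt n\,\theta_n^{\,\mathrm{Euc}}\to2c .
\]
Moreover \(\sqrt n\,\theta_n^{\,(p)}\to2c\) for every finite \(p\), and
\(\sqrt n\,\theta_n^{\,(\infty)}\to(1+2^{-1/2})\,c\).
\end{thm}

Shephard's theorem fails when \(E\) is required to be the ball. Theorem
\ref{B} shows that, to leading order, the additional restrictions on
Euclidean Steiner polynomials do not enlarge the root-free sector.

\subsection*{The distribution of the roots}
The \textsf{root distribution} \(\mu_f\) of a polynomial \(f\) of degree
\(n\) puts mass \(1/n\) at each root, counted with multiplicity. The
\textsf{potential} of a probability measure \(\mu\) on the Riemann sphere
\(\widehat\C\) is
\[
u_\mu(z)=\int\log\frac{|z-\zeta|}{\sqrt{1+|\zeta|^2}}\,d\mu(\zeta),
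\]
where the integrand is \(0\) at \(\zeta=\infty\).

\begin{thm}\label{D}
A probability measure \(\mu\) on \(\widehat\C\) is a weak limit of root
distributions of Steiner polynomials of solid pairs, in dimensions tending
to infinity, if and only if
\begin{enumerate}
\item \(\mu\) is invariant under complex conjugation;
\item \(u_\mu(z)\le u_\mu(|z|)\) for all \(z\in\C\);
\item the function \(\exp u_\mu(t)\) is concave for \(t>0\).
\end{enumerate}
\end{thm}

The first two conditions reflect the positivity of the coefficients, and the
third is the Brunn--Minkowski inequality. Geometry imposes no other
restriction.

\begin{cor}\label{rhp}
For every \(\varepsilon>0\) there are \(n\) and solid convex sets
\(V,E\subset\R^n\) such that more than \((1-\varepsilon)n\) roots of
\(S_{V,E}\) have positive real part.
\end{cor}

\subsection*{The questions left open in \cite{Ka}}
Katsnelson's non-dissipative examples are very flat, and he asked what
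happens for \textsf{isotropic} sets. These are the solid sets for which
\(\int_V\langle x,e\rangle^2dx\) is the same for all unit vectors \(e\).

\begin{thm}\label{I}
Let \(Q_n\subset\R^n\) be the cube of volume \(\omega_n\) centred at the
origin. The sets \(V_n=\conv(B^n\cup Q_n)\) are isotropic, and
\(\theta(S_{V_n})\to0\) as \(n\to\infty\).
\end{thm}

He also stated two conjectures on the entire functions that generate the
Steiner and Weyl polynomials of squeezed balls. He proved them for
\(0\le\lambda\le1\) and \(\lambda=2\), and observed that the second follows
from the first. The first is the following statement.

\begin{thm}\label{K}
For \(0\le\lambda\le2\), all roots of the function
\[
\Psi_\lambda(z)=\sum_{k\ge0}
\frac{\Gamma(\frac k2+1)}{\Gamma(\frac k2+1+\lambda)}\frac{z^k}{k!}
\]
lie in the open left half plane.
\end{thm}

\section{Log-concave multipliers: proof of Theorem \ref{A}.}

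We prove a more general statement, in which the binomial coefficients play
no special role.

\begin{thm}\label{sect}
Let \(b_0,\dots,b_n\) be positive numbers, \(n\ge1\), and let
\(\mathcal P\) be the set of polynomials \(\sum b_jw_jz^j\) with \((w_j)\)
log-concave. Then
\[
\min_{f\in\mathcal P}\theta(f)=
\min_{0\le l<k\le n}\theta\Big(\sum_{j=l}^kb_jz^j\Big).
\]
\end{thm}

The reduction to sequences that are geometric on an interval is in the
spirit of the localization method \cite{FG}. A root imposes two real
constraints, however, and a count of parameters leaves room for a break in
the geometric progression. We exclude the break by following the argument of
a polynomial along a ray.

\begin{proof}
\emph{Step 1. Choice of an extremal polynomial.}
The set \(\mathcal P\) is invariant under \(f(z)\mapsto f(\rho z)\),
\(\rho>0\), and its subset \(\{f(1)=1\}\) is compact. Hence the infimum
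\(\theta\) of the angles is positive, and there is an \(f\in\mathcal P\)
with \(f(e^{i\theta})=0\). If \(\theta=\pi\), there is nothing to prove, so
let \(\theta<\pi\). Among all such \(f\) choose one with the fewest nonzero
terms:
\[
f(z)=\sum_{j=l}^ka_jz^j,\qquad a_j=b_je^{v_j}.
\]
Here \(l<k\) and the sequence \(v\) is concave on \([l,k]\). It suffices to
prove that \(v\) is affine, for then \(f\) is a positive multiple of
\(\sum_{j=l}^kb_j(\rho z)^j\).

\emph{Step 2. The first variation.}
Let \(T\) be the convex cone of real sequences \(h\) on \([l,k]\) such that
\(v+\varepsilon h\) is concave for all small \(\varepsilon>0\). Put
\(L(h)=\sum a_jh_je^{ij\theta}\). We claim that \(L(T)\ne\C\).

Otherwise choose three elements of \(T\) that \(L\) maps to the cube roots
of unity. Let \(\Delta\) be the triangle with these vertices. For
\(\zeta\in\Delta\), let \(h(\zeta)\) be the convex combination of the three
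elements with \(L(h(\zeta))=\zeta\). Since \(f(e^{i\theta})=0\),
\[
\Phi_\varepsilon(\zeta):=\frac1\varepsilon\sum_j
a_je^{\varepsilon h_j(\zeta)}e^{ij(\theta-\varepsilon^2)}
=\zeta+O(\varepsilon)
\]
uniformly on \(\Delta\). For small \(\varepsilon\), Brouwer's theorem
applied to \(\zeta-\Phi_\varepsilon(\zeta)\) gives a zero of
\(\Phi_\varepsilon\). This yields a member of \(\mathcal P\) with a root of
argument \(\theta-\varepsilon^2\), which is impossible.

The convex cone \(L(T)\) therefore lies in a closed half plane. So there is
a real \(\varphi\) such that, with \(c_j=\cos(j\theta-\varphi)\),
\begin{equation}\label{var}
\sum_ja_jc_jh_j\ge0\qquad(h\in T).
\end{equation}
For integers \(m\) define
\[
G(m)=\sum_ja_jc_j\,(j-m)_+ .
\]
The cone \(T\) contains all affine sequences and all sequences
\(-(j-m)_+\). Hence \(G\le0\), and \(G(m)=0\) for \(m\le l\) and for
\(m\ge k\). With \(a_m=0\) outside \([l,k]\), we have
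\begin{equation}\label{dd}
G(m-1)-2G(m)+G(m+1)=a_mc_m .
\end{equation}
As \(0<\theta<\pi\), the numbers \(c_l,c_{l+1}\) are not both zero. Thus
\(G\not\equiv0\).

\emph{Step 3. Splitting at a break.}
Suppose that \(2v_m>v_{m-1}+v_{m+1}\) for some \(m\) with \(l<m<k\). Then
\((j-m)_+\) also belongs to \(T\), and \eqref{var} gives \(G(m)=0\). By
\eqref{dd}, \(a_mc_m\) is the sum of the nonpositive numbers \(G(m-1)\) and
\(G(m+1)\). So there is \(\tau\in[0,1]\) with
\[
G(m-1)=\tau a_mc_m,\qquad G(m+1)=(1-\tau)a_mc_m .
\]
Put
\[
f_1(z)=\sum_{j<m}a_jz^j+\tau a_mz^m,\qquad
f_2(z)=(1-\tau)a_mz^m+\sum_{j>m}a_jz^j .
\]
Truncating a log-concave sequence, and lowering an end term, preserve
log-concavity. Hence \(f_1\) and \(f_2\) belong to \(\mathcal P\), and each
has fewer terms than \(f\).

Let \(G_1\) be equal to \(G\) on \(\{j\le m\}\) and to zero elsewhere, and
let \(G_2=G-G_1\). Fix \(r\in\{1,2\}\) with \(G_r\not\equiv0\), and write
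\(f_r=\sum_{j=l'}^{k'}a_j'z^j\) with all \(a'_j>0\). By the choice of
\(\tau\),
\begin{equation}\label{dd2}
G_r(j-1)-2G_r(j)+G_r(j+1)=a_j'c_j\qquad(j\in\mathbb Z),
\end{equation}
where \(a'_j=0\) outside \([l',k']\). Multiplying by \(\rho^j\) and summing,
we obtain
\begin{equation}\label{half}
\re\big(e^{-i\varphi}f_r(\rho e^{i\theta})\big)
=(\rho-2+\rho^{-1})\sum_jG_r(j)\rho^j\le0\qquad(\rho>0).
\end{equation}

\emph{Step 4. The argument along the ray.}
The polynomial \(f_r\) has no nonzero root with \(0\le\arg z<\theta\), by
the definition of \(\theta\). It has none with \(\arg z=\theta\) either,
because it has fewer terms than \(f\). So \(\arg f_r\) has a continuous
branch on the closed sector \(0\le\arg z\le\theta\), \(z\neq0\), which
vanishes on the positive axis.

On the ray \(z=\rho e^{i\theta}\) this branch tends to \(l'\theta\) as
\(\rho\to0\) and to \(k'\theta\) as \(\rho\to\infty\), and it takes all
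values in between. By \eqref{half}, \(\cos(x-\varphi)\le0\) on
\([l'\theta,k'\theta]\). In particular \(c_j\le0\) for \(l'\le j\le k'\).
Now \eqref{dd2} says that \(G_r\) is concave on \(\mathbb Z\). A concave
sequence with finite support is zero, which contradicts the choice of \(r\).
Therefore \(v\) is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the Alexandrov--Fenchel inequalities and Theorem \ref{sect} with
\(b_j=\binom nj\), every nonzero root satisfies \(|\arg t|\ge\theta_n\).

Conversely, each \(P^n_{l,k}\) is a Steiner polynomial by Shephard's
theorem. So some \(S_{V,E}\) has a root \(t_0\) of argument \(\theta_n\). As
in \cite{HH2}, we use the identity
\[
S_{\rho V+sE,E}(t)=\rho^nS_{V,E}\big((t+s)/\rho\big),\qquad\rho>0,\ s\ge0 .
\]
It shows that all numbers \(\rho t_0-s\) are roots. These numbers and their
conjugates cover the set \(\theta_n\le|\arg t|<\pi\). Negative roots are
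obtained from \(V=\rho E\) with \(E\) solid.

Finally, add a small ball to \(V\) and to \(E\). This makes both sets solid
and moves \(t_0\) arbitrarily little. The same identity then gives every
nonreal \(t\) with \(|\arg t|>\theta_n\).
\end{proof}

\section{A sector free of roots.}

\begin{lem}\label{gauss}
Equation \eqref{c} has exactly one positive solution \(c\). If
\(0\le\nu<c\), then
\[
J(\nu,b):=\int_0^be^{-y^2/2}\cos\nu y\,dy>0\qquad(0<b\le\infty).
\]
\end{lem}

\begin{proof}
The function \(a\mapsto\int_0^{3\pi/2}e^{a(\pi^2/4-x^2)}\cos x\,dx\) has
positive derivative, equals \(-1\) at \(a=0\), and tends to \(+\infty\).
This proves the first assertion, and shows that \(J(\nu,3\pi/(2\nu))>0\) for
\(0<\nu<c\).

The integrals of \(e^{-y^2/2}\cos\nu y\) between consecutive positive zeros
of the cosine alternate in sign and decrease in modulus. Hence the minimum
of \(J(\nu,b)\) over \(b\ge\pi/(2\nu)\) is attained at \(b=3\pi/(2\nu)\).
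For smaller \(b\), and for \(\nu=0\), the integrand is positive.
\end{proof}

\begin{lem}\label{free}
For every \(c'\in(0,c)\) there is \(\kappa_0>0\) with the following
property. Let \(0<\kappa<\kappa_0\), and let the sequence
\(a_je^{\kappa j^2/2}\) be log-concave. Then the polynomial \(\sum a_jz^j\)
has angle greater than \(c'\sqrt\kappa\). The same holds for its odd part,
unless that part is zero.
\end{lem}

\begin{proof}
The hypothesis is invariant under \(a_j\mapsto\rho^ja_j\). So it suffices to
consider \(z=e^{i\nu\sqrt\kappa}\) with \(0\le\nu\le c'\).

Let \(\ell\) be the concave piecewise linear function that interpolates
\(\log a_j+\kappa j^2/2\) on the support of \((a_j)\). Let \(x_0\) maximize
\(\ell(x)-\kappa x^2/2\). Then \(x_0\) also maximizes the concave function
\(\ell(x)-\kappa x_0x\). Consequently
\[
d_j=a_je^{\kappa(j-x_0)^2/2}
\]
is nondecreasing for \(j\le x_0\) and nonincreasing for \(j\ge x_0\). With
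\(\chi(y)=e^{-y^2/2}\cos\nu y\), we have
\begin{equation}\label{abel}
\re\Big(e^{-i\nu\sqrt\kappa\,x_0}\sum_ja_jz^j\Big)
=\sum_jd_j\,\chi\big(\sqrt\kappa\,|j-x_0|\big).
\end{equation}
The same identity holds with \(j\) restricted to odd values.

Apply Abel summation separately to \(j\ge x_0\) and to \(j<x_0\). The right
side of \eqref{abel} becomes a combination, with nonnegative coefficients
not all zero, of sums
\[
\sum_{m=0}^N\chi(y_0+mh),\qquad
h\in\{\sqrt\kappa,\,2\sqrt\kappa\},\quad0\le y_0\le h .
\]
Put \(b=y_0+Nh\). If \(b<\pi/(2c)\), every term of such a sum is positive.
Otherwise \(h\) times the sum equals \(J(\nu,b)+O(h)\), since \(\chi\) has
uniformly bounded variation on \([0,\infty)\). By Lemma \ref{gauss}, \(J\)
has a positive minimum on the compact set
\([0,c']\times[\pi/(2c),\infty]\). So for small \(\kappa\) all the sums are
positive, and so is \eqref{abel}.
\end{proof}

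Sector estimates in terms of the ratios \(a_j^2/(a_{j-1}a_{j+1})\) have been
studied before; see \cite{Ha}. What we need from Lemma \ref{free} is the
exact constant as these ratios tend to \(1\).

\section{Long truncated cones: proof of Theorem \ref{B}.}

For the upper bounds we need Euclidean Steiner polynomials that imitate
\(P^n_{l,k}\).

\begin{lem}\label{cone}
Let \(n=d+m\) with \(d,m\ge1\), and let \(0<\delta\le1\). Put
\[
V_\varepsilon=\big\{(x,y)\in\R^d\times\R^m:\
|y|\le\min(\delta,\,1-\varepsilon|x|)\big\}.
\]
As \(\varepsilon\to0\), the polynomials \(\varepsilon^dS_{V_\varepsilon}\)
converge coefficientwise to a positive multiple of
\begin{equation}\label{wj}
\sum_{j=0}^m\binom njw_jt^j,\qquad
w_j=\mathbb E\,\min\big(1,\delta/\xi_j\big)^{m-j}.
\end{equation}
Here the random variable \(\xi_j\) has density proportional to
\(s^{m-j}(1-s)^{d-1}\) on \((0,1)\).
\end{lem}

\begin{proof}
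The map \((x,y)\mapsto(\varepsilon x,y)\) takes \(V_\varepsilon\) to
\(V_1\). It takes \(B^n\) to an ellipsoid that converges to
\(0\times B^m\). By the continuity of mixed volumes,
\(\varepsilon^dS_{V_\varepsilon}(t)\) converges to
\[
\Vol_n\big(V_1+t(0\times B^m)\big)
=d\,\omega_d\,\omega_m\int_0^1\big(\min(\delta,s)+t\big)^m(1-s)^{d-1}ds .
\]
The coefficient of \(t^j\) in the last integral is
\[
\binom mj\frac{(m-j)!\,(d-1)!}{(n-j)!}\,w_j
=\frac{m!\,(d-1)!}{n!}\binom njw_j .\qedhere
\]
\end{proof}

\begin{rem}\label{twelve}
For \(\delta=1\) the limit is exactly \(P^n_{0,m}\). Thus the truncated
binomials that serve as formal examples in \cite{Ka} are limits of
normalized Euclidean Steiner polynomials. For \(P^{12}_{0,9}\) the first
column of the Routh table begins with
\(220,\ 495,\ 1144/3,\ 363/2,\ 52,\ -44\). Hence \(S_V\) has a root in the
open right half plane for some solid \(V\subset\R^{12}\).
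\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
Fix \(p\in\{1,2,\dots,\infty\}\), and put
\[
b_j=\binom nj\frac{\omega_{j+p-1}}{\omega_j}\quad(p<\infty),\qquad
b_j=\binom nj\frac1{\omega_j}\quad(p=\infty).
\]
For \(p=1\), the polynomial \(\sum b_jw_jt^j\) is \eqref{St}. For every
\(p\), formula \eqref{We} shows that \(tW^p_{\partial V}(t)\) is the odd
part of \(\sum b_jw_jt^j\), up to a positive factor and a dilation of \(t\).
We treat this polynomial and its odd part together.

Since \(j!\,\omega_j=2^j\pi^{(j-1)/2}\Gamma(\frac{j+1}2)\), for \(0<j<n\) we
have
\[
\kappa_j:=\log\frac{b_j^2}{b_{j-1}b_{j+1}}
=e_j+\log\Big(1+\frac1{n-j}\Big).
\]
Here \(e_j\) is the second difference in \(j\) of
\(\log\Gamma(\frac{j+1}2)+\log\Gamma(\frac{j+p+1}2)\), and the second
summand is omitted if \(p=\infty\). Therefore \(e_j>0\) and \(je_j\to A\),
where \(A=1\) for finite \(p\) and \(A=\frac12\) for \(p=\infty\).

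Put \(\Lambda=1+\sqrt A\) and \(\sigma=\sqrt n/\Lambda\). The function
\(A/x+1/(1-x)\) on \((0,1)\) has minimum \(\Lambda^2\), attained at
\(\alpha=\sqrt A/\Lambda\). Hence
\begin{equation}\label{curv}
\min_j\kappa_j\ge(1-o(1))\,\sigma^{-2},\qquad
\kappa_j\sim\sigma^{-2}\ \text{ if }\ j/n\to\alpha .
\end{equation}

\emph{The lower bounds.}
For any pair of convex sets with nonzero Steiner polynomial, the sequence
\(a_j=b_jw_j\) satisfies the hypothesis of Lemma \ref{free} with
\(\kappa=\min\kappa_j\). So all the angles in question are at least
\((c-o(1))/\sigma\).

\emph{The upper bounds.}
Put \(a=3\pi/(2c)\) and \(j_0=\lfloor\alpha n\rfloor\). Apply Lemma
\ref{cone} with
\[
m=j_0+\lfloor a\sigma\rfloor,\qquad d=n-m,\qquad\delta=2a\sigma/d .
\]
Let \(w_j\) be given by \eqref{wj} for \(j\le m\), and let \(w_j=0\) for
\(j>m\). Suppose that \(y_j:=(j-j_0)/\sigma\) tends to \(y<a\). Then
\(m-j\sim(a-y)\sigma\) tends to infinity and is \(o(d)\). The variable
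\(\xi_j\) has mean \((m-j+1)/(n-j+1)\), and its variance is at most the
square of the mean divided by \(m-j+1\). Consequently
\[
\delta/\xi_j\to\frac{2a}{a-y}\quad\text{in probability}.
\]
It follows that \(w_j\to1\) if \(|y|<a\), and \(w_j\to0\) if \(y<-a\). For
\(y>a\), we have \(w_j=0\) eventually. In all cases \(0\le w_j\le1\).

Put \(t_n=b_{j_0}/b_{j_0+1}\). By \eqref{curv}, the numbers
\(b_jt_n^{\,j-j_0}/b_{j_0}\) tend to \(e^{-y^2/2}\) as \(y_j\to y\), and
they are bounded by a constant times \(e^{-y_j^2/4}\). Dominated convergence
now gives
\[
\frac1{\sigma b_{j_0}}\sum_jb_jw_j\big(t_ne^{z/\sigma}\big)^{j-j_0}
\longrightarrow\int_{-a}^ae^{zy-y^2/2}\,dy
\]
locally uniformly in \(z\in\C\). The sum over odd \(j\) converges to one
half of this integral.

The limit function is not identically zero, and by \eqref{c} it vanishes at
\(z=ic\). By Hurwitz's theorem, the polynomial \(\sum b_jw_jt^j\) and its
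odd part each have a nonzero root of argument \((c+o(1))/\sigma\). By Lemma
\ref{cone}, the same is true of the corresponding polynomials of the solid
set \(V_\varepsilon\), if \(\varepsilon=\varepsilon(n)\) is small enough.

Since \(\theta_n\le\theta_n^{\,\mathrm{Euc}}\) and
\(1/\sigma=\Lambda/\sqrt n\), all assertions follow.
\end{proof}

\section{Limiting distributions of roots: proof of Theorem \ref{D}.}

We use the following result from \cite{BE}.

\begin{nthm}[Bergweiler--Eremenko]
A probability measure on \(\widehat\C\) is a weak limit of root
distributions of polynomials with positive coefficients if and only if it
satisfies conditions \textup{(1)} and \textup{(2)} of Theorem \ref{D}.
\end{nthm}

For such a measure put \(U_\mu(s)=u_\mu(e^s)\). This is the maximum of the
subharmonic function \(u_\mu\) on the disc \(|z|\le e^s\). So \(U_\mu\) is
convex, and its slope increases from \(\mu(\{0\})\) to
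\(1-\mu(\{\infty\})\).

If measures \(\mu_k\) of this class converge weakly to \(\mu\), then
\(u_{\mu_k}\to u_\mu\) in \(L^1_{\rm loc}\). By Hartogs' lemma and the
continuity of \(U_\mu\), the maxima over discs converge as well:
\begin{equation}\label{Uconv}
U_{\mu_k}(s)\to U_\mu(s)\qquad(s\in\R).
\end{equation}
Condition (3) of Theorem \ref{D} is equivalent to
\begin{equation}\label{BM}
U_\mu''\le U_\mu'\,(1-U_\mu')
\end{equation}
in the sense of distributions. It implies that \(U'_\mu\) is Lipschitz.

For a polynomial \(g\) of degree \(d\ge1\) with positive coefficients put
\[
F_g(s)=U_{\mu_g}'(s)=\frac1d\,\frac{\partial}{\partial s}\log g(e^s).
\]
The next lemma is a form of the local limit argument of Odlyzko and Richmond
\cite{OR}.

\begin{lem}\label{llt}
Fix such a \(g\), and write \(g^m=\sum a_jz^j\). Let \(m\to\infty\) and
\(\min(j,md-j)\to\infty\). Define \(s\) by \(j=md\,F_g(s)\), and put
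\(\sigma^2=md\,F_g'(s)\). Then
\[
\log\frac{a_j^2}{a_{j-1}a_{j+1}}\sim\frac1{\sigma^2}.
\]
\end{lem}

\begin{proof}
Write \(g=\sum g_kz^k\). Let \(X\) take the value \(k\) with probability
\(p_k=g_ke^{ks}/g(e^s)\). Then \(\mathbb EX=dF_g(s)\) and
\(\operatorname{Var}X=dF_g'(s)\). The three quantities
\[
\operatorname{Var}X,\qquad\min(\mathbb EX,\,d-\mathbb EX),\qquad
\sum_kp_kp_{k+1}
\]
are all comparable to \(e^{-|s|}\), with constants depending only on \(g\).
In particular \(\sigma\to\infty\). Also
\[
1-|\mathbb Ee^{ixX}|^2\ge(1-\cos x)\sum_kp_kp_{k+1}.
\]

Let \(Y\) be the sum of \(m\) independent copies of \(X\), minus \(j\), and
let \(\psi\) be its characteristic function. By the last inequality,
\(|\psi(x/\sigma)|\le e^{-c_1x^2}\) for \(|x|\le\pi\sigma\), with \(c_1>0\)
depending only on \(g\). Since \(X\) is bounded by \(d\), Lyapunov's theorem
gives \(\psi(x/\sigma)\to e^{-x^2/2}\).

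Put \(q_k=\mathbb P(Y=k)\). Fourier inversion and dominated convergence give
\[
\sigma q_0\to\frac1{\sqrt{2\pi}},\qquad\sigma^2(q_1-q_{-1})\to0,\qquad
\sigma^3(q_1-2q_0+q_{-1})\to-\frac1{\sqrt{2\pi}} .
\]
Hence \(q_1q_{-1}/q_0^2=1-(1+o(1))\sigma^{-2}\). The left side equals
\(a_{j-1}a_{j+1}/a_j^2\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
\emph{Necessity.} The Steiner polynomial of a solid pair has degree \(n\)
and positive coefficients. This gives (1) and (2). By the Brunn--Minkowski
inequality, \(S_{V,E}^{1/n}\) is concave on \((0,\infty)\). Thus its root
distribution satisfies (3), and (3) passes to the limit by \eqref{Uconv}.

\emph{Sufficiency.} We may use nonzero Steiner polynomials of arbitrary
pairs in \(\R^n\), if we count \(n-\deg S_{V,E}\) roots at \(\infty\).
Indeed, adding a small ball to both sets changes the roots arbitrarily
little in \(\widehat\C\).

Write \(\mu=\alpha\delta_0+\beta\delta_\infty+\gamma\mu'\), where
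\(\gamma=1-\alpha-\beta\) and the probability measure \(\mu'\) has no atom
at \(0\) or \(\infty\). If \(\gamma=0\), monomials suffice. Let
\(\gamma>0\). Since \(u_\mu=\alpha\log|z|+\gamma u_{\mu'}\), the measure
\(\mu'\) satisfies (1) and (2). The function \(F=U'_{\mu'}\) is continuous
and increases from \(0\) to \(1\). With \(R(x)=x(1-x)\), inequality
\eqref{BM} reads
\begin{equation}\label{FR}
\gamma F'\le R(\alpha+\gamma F).
\end{equation}
Fix \(0<\varepsilon<\frac12\).

\emph{Step 1.} We construct a polynomial \(g\) with positive coefficients
such that \(\mu_g\) is as close to \(\mu'\) as we please and
\begin{equation}\label{Fg}
\gamma F_g'\le R(\alpha+\gamma F_g)+\varepsilon/8\qquad\text{on }\R .
\end{equation}
The Bergweiler--Eremenko theorem gives polynomials \(g_k\) with positive
coefficients and \(\mu_{g_k}\to\mu'\). By \eqref{Uconv} and convexity,
\(F_{g_k}\to F\) pointwise. The convergence is uniform on \(\R\), because
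these are distribution functions and \(F\) is continuous.

For \(\eta>0\), let a bar denote the average over \([s-\eta,s+\eta]\). Since
\(R\) is concave, \(\bar F\) satisfies \eqref{FR}. The functions
\(\bar F_{g_k}\) converge uniformly to \(\bar F\). So do their derivatives
to \(\bar F'\), since \(\bar F'(s)=(F(s+\eta)-F(s-\eta))/(2\eta)\). For
fixed \(k\), the first two derivatives of \(F_{g_k}\) are bounded. Hence
\(\bar F_{g_k}\) is uniformly approximated, together with its derivative, by
the Riemann sums
\[
\frac1M\sum_{r=1}^MF_{g_k}(s+\tau_r)=F_g(s),\qquad
g(z)=\prod_{r=1}^Mg_k(e^{\tau_r}z),\quad|\tau_r|\le\eta .
\]
Take first \(\eta\) small, then \(k\) large, then \(M\) large. This gives
the required \(g\). Let \(d\) be its degree.

\emph{Step 2.} For a large integer \(m\) put
\[
N=md/\gamma,\qquad q=\lceil(\alpha+\varepsilon)N\rceil,\qquad
q'=\lceil(\beta+\varepsilon)N\rceil,\qquad n=q+md+q' .
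\]
We claim that \(t^qg(t)^m\) is a Steiner polynomial in \(\R^n\). Write
\(g^m=\sum a_jt^j\). By Shephard's theorem it suffices to prove that
\begin{equation}\label{ulc}
\log\frac{a_j^2}{a_{j-1}a_{j+1}}\ge\frac1{q+j}+\frac1{q'+md-j}
\qquad(0<j<md).
\end{equation}
Suppose that this fails along a sequence of pairs \((m,j)\) with
\(m\to\infty\).

If \(j\) is fixed along a subsequence, the left side tends to
\(\log(1+1/j)>0\), because \(a_j\) is asymptotic to
\(g(0)^m(mg'(0)/g(0))^j/j!\). The right side tends to zero, a
contradiction. The case of fixed \(md-j\) is symmetric.

So Lemma \ref{llt} applies. In its notation put \(x=\alpha+\gamma F_g(s)\).
By \eqref{Fg}, \(\sigma^2\le N(R(x)+\varepsilon/8)\). Also
\(q+j\ge N(x+\varepsilon)\) and \(q'+md-j\ge N(1-x+\varepsilon)\). Since
\(R\le\frac14\), the right side of \eqref{ulc} multiplied by \(\sigma^2\) is
at most
\[
\frac{(1+2\varepsilon)(R(x)+\varepsilon/8)}{R(x)+\varepsilon+\varepsilon^2}
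\le\frac{R(x)+3\varepsilon/4}{R(x)+\varepsilon}\le1-\frac\varepsilon4 .
\]
The left side multiplied by \(\sigma^2\) tends to \(1\). This contradiction
proves the claim.

As \(m\to\infty\), the root distributions of these Steiner polynomials tend
to
\[
\frac{(\alpha+\varepsilon)\delta_0+(\beta+\varepsilon)\delta_\infty
+\gamma\mu_g}{1+2\varepsilon}.
\]
This measure can be made arbitrarily close to \(\mu\), and a diagonal choice
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rhp}]
Fix \(M\). For small \(\eta>0\), the polynomial
\(g(t)=(1+t)(1-\eta t+t^2)^M\) has positive coefficients, as it does for
\(\eta=0\). Of its \(2M+1\) roots, \(2M\) lie in the open right half plane.

Let \(\mu'\) be the average of the dilates of \(\mu_g\) by the factors
\(e^\tau\), \(0\le\tau\le L\). It satisfies (1) and (2), and
\(U''_{\mu'}\le1/L\). For \(0<\alpha<\frac12\), the measure
\(\mu=\alpha\delta_0+\alpha\delta_\infty+(1-2\alpha)\mu'\) has
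\(\alpha\le U_\mu'\le1-\alpha\). So it satisfies \eqref{BM} once
\(L\alpha(1-\alpha)\ge1\).

This measure gives the open right half plane the mass
\((1-2\alpha)\,2M/(2M+1)\). Take \(\alpha\) small and \(M\) large, and apply
Theorem \ref{D}.
\end{proof}

\section{Isotropic convex sets: proof of Theorem \ref{I}.}

We argue as Yang and Lee \cite{YL} do for partition functions: a root-free
sector would make the limit of \((S_{V_n}/\omega_n)^{1/n}\) analytic, and we
show that this limit is not analytic.

\begin{proof}[Proof of Theorem \ref{I}]
The set \(V_n\) has all the symmetries of the cube, so it is isotropic.
Since \(\omega_n\le(2\pi e/n)^{n/2}\), we have \(V_n\subset3B^n\).

Put \(v_n(\tau)=(S_{Q_n}(\tau)/\omega_n)^{1/n}\). The formula for the
Steiner polynomial of a cube gives
\[
v_n(\tau)^n=\sum_{j=0}^n\binom nj\,\omega_j\,\omega_n^{-j/n}\,\tau^j .
\]
By Stirling's formula, \(v_n\) converges locally uniformly on \((0,\infty)\)
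to
\[
v(\tau)=\max_{0\le x\le1}x^{-3x/2}(1-x)^{-(1-x)}\tau^x .
\]
Put \(q(\tau)=v(\tau)/(1+\tau)\). Then \(q(\tau)\to1\) as \(\tau\to0\), and
the choice \(x=\frac12\) shows that \(q(1)\ge2^{1/4}\). Because
\(\tau\le v_n(\tau)\le\tau+3\), also \(q(\tau)\to1\) as \(\tau\to\infty\),
and \(v_n(\tau)/(1+\tau)\to q(\tau)\) uniformly on every half line
\([t,\infty)\), \(t>0\). In particular \(q\) attains its maximum at some
\(\tau_*>0\), and \(q(\tau_*)>1\).

For \(t>0\), the set \(V_n+tB^n\) contains every set
\[
sQ_n+(1-s+t)B^n,\qquad0<s\le1 .
\]
The volume of this set is
\(\omega_n\big((1+t)v_n(\tau)/(1+\tau)\big)^n\), where
\(\tau=(1+t)/s-1\) ranges over \([t,\infty)\). On the other hand,
\(V_n+tB^n\) is covered by the \(n\) sets \(sQ_n+(1-s+t+\frac1n)B^n\) with
\(s=\frac1n,\frac2n,\dots,1\). Therefore
\[
\big(S_{V_n}(t)/\omega_n\big)^{1/n}\to
H(t):=(1+t)\sup_{\tau\ge t}q(\tau).
\]
We have \(H(t)=q(\tau_*)(1+t)\) on \((0,\tau_*]\), while \(H(t)/t\to1\) as
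\(t\to\infty\). Thus \(H\) is not real analytic on \((0,\infty)\).

Suppose that \(\theta(S_{V_n})\ge\eta>0\) for infinitely many \(n\). For
these \(n\) the functions \((S_{V_n}(t)/\omega_n)^{1/n}\) are holomorphic in
the sector \(|\arg t|<\eta\), and their moduli are at most \(3+|t|\). By
Montel's theorem, \(H\) extends holomorphically to the sector. This is a
contradiction.
\end{proof}

\section{Squeezed balls: proof of Theorem \ref{K}.}

\begin{proof}[Proof of Theorem \ref{K}]
The case \(0\le\lambda\le1\) is proved in \cite{Ka}. Let
\(1\le\lambda\le2\). Euler's beta integral and an integration by parts give
\begin{align*}
h_\lambda(z):=\Gamma(\lambda+1)\Psi_\lambda(z)
&=2\lambda\int_0^1x(1-x^2)^{\lambda-1}e^{zx}\,dx\\
&=1+z\int_0^1(1-x^2)^\lambda e^{zx}\,dx .
\end{align*}
We shall use the bound
\begin{equation}\label{177}
2^{\lambda-1}\Gamma(\lambda)\,y^{2-\lambda}\ge2\Gamma(\lambda)>1.7
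\qquad(y\ge2).
\end{equation}

\emph{There are no roots on the imaginary axis.}
We have \(h_\lambda(0)=1\), and the first integral shows that
\(\im h_\lambda(iy)>0\) for \(0<y\le\pi\). For \(y>\pi\), replace
\([0,1]\) in the second integral by the vertical rays from \(0\) and \(1\).
This gives \(h_\lambda(iy)=D-C\), where
\[
C=y\int_0^\infty\big((1+s^2)^\lambda-1\big)e^{-ys}ds,\qquad
D=ye^{iy}\int_0^\infty(s^2-2is)^\lambda e^{-ys}ds .
\]
Since \((1+s^2)^\lambda-1\le\lambda s^2+\frac12\lambda s^4\),
\[
0<C\le2\lambda y^{-2}(1+6y^{-2})<1.7\cdot2\lambda y^{-2}.
\]
Hankel's integral \cite[\S\,6.12]{Wa} gives
\[
|D|=2^\lambda\Gamma(\lambda+1)\,y^{-\lambda}\,
(\pi y/2)^{1/2}\big|H^{(1)}_{\lambda+1/2}(y)\big| .
\]
For orders greater than \(\frac12\), the function \(y|H^{(1)}(y)|^2\)
decreases to \(2/\pi\); see \cite[\S\,13.74]{Wa}. Hence
\(|D|\ge2^\lambda\Gamma(\lambda+1)y^{-\lambda}\), and \eqref{177} shows that
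\(|D|>C\). The negative imaginary axis is covered by conjugation.

\emph{There are no large roots in the right half plane.}
For \(0\le\arg z\le\pi/2\), use instead the rays from \(0\) and \(1\) in the
direction \(e^{2\pi i/3}\). Watson's lemma gives
\[
h_\lambda(z)=2\lambda z^{-2}(1+o(1))
+2^\lambda\Gamma(\lambda+1)\,z^{-\lambda}e^z(1+o(1))
\]
as \(|z|\to\infty\), uniformly in \(\arg z\) and in \(\lambda\in[1,2]\). By
\eqref{177}, the second term has larger modulus than the first.

By the argument principle, the number of roots in the right half plane is
the same for all \(\lambda\in[1,2]\). For \(\lambda=1\) it is zero.
\end{proof}

\section{Concluding remarks.}

\noindent\textbf{1.} The lower bound in Theorem \ref{A} uses only the
log-concavity of \((w_j)\). By the Khovanskii--Teissier inequalities, it
therefore holds for the nonzero intersection polynomials \((D_1+tD_2)^n\) of
nef divisors on an \(n\)-dimensional projective variety, which is the
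setting of \cite{Te}.

\medskip
\noindent\textbf{2.} Theorems \ref{A} and \ref{D} concern arbitrary pairs of
convex sets. For the Euclidean ball we have determined the angle only
asymptotically. We do not compute \(\theta_n^{\,\mathrm{Euc}}\) for a fixed
\(n\). It exceeds \(\pi/2\) for \(n\le9\) by \cite{HHS}, and it is less than
\(\pi/2\) for \(n=12\) by Remark \ref{twelve}. The proof of Theorem \ref{D}
relies on Shephard's theorem, so it does not carry over to the ball.

\medskip
\noindent\textbf{Question.} \textit{Which of the measures in Theorem
\ref{D} are limits of root distributions of Euclidean Steiner polynomials?}

\end{document}
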